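\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\E{\varphi}
\newcommand\fa{\mathfrak{a}}
\newcommand\ba{\mathbf{a}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sectorial $j$-elliptic forms and maximal $L^p$-regularity]{Nonlinear semigroups generated by sectorial $j$-elliptic forms and their maximal $L^p$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the generation theorem of Chill, Hauer and Kennedy for $j$-elliptic functionals in both its hypotheses and its conclusions. The functional may be accompanied by a nonlinear form which has no potential and satisfies a three-point inequality; for linear forms this inequality is the usual sector condition. We show that the associated operator on the Hilbert space $H$ generates a semigroup with the smoothing effect of a gradient flow, and that it has maximal $L^p$-regularity for every $1<p<\infty$. We determine the admissible initial values and prove a weak type estimate for $p=1$. The regularity results hold for all maximal monotone operators satisfying the three-point inequality, in particular for all subgradients and all angle-bounded ones. They are applied to Dirichlet-to-Neumann operators and to parabolic-elliptic systems without variational structure.
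\end{abstract}

\maketitle

\section{Introduction}

A linear operator $A$ on a Hilbert space $H$ which comes from a sectorial form has two basic regularity properties. The semigroup generated by $-A$ is analytic, and, by a theorem of de Simon \cite{dS64}, the solution of
\begin{equation}\label{eq:cp}
 \dot u+Au\ni f\quad\text{on }(0,T),\qquad u(0)=u_0,
\end{equation}
with $u_0=0$ satisfies $\dot u\in L^p(0,T;H)$ whenever $f\in L^p(0,T;H)$ and $1<p<\infty$. The second property is called \emph{maximal $L^p$-regularity}. The classical nonlinear counterpart, due to Br\'ezis \cite{Br71,Br73}, is narrower in two respects: $A$ has to be the subgradient of a convex functional, which corresponds to a symmetric form, and the exponent is $p=2$. Both restrictions come from the proof, in which the equation is multiplied by $\dot u$ and the chain rule is applied to the energy.

Arendt and ter Elst \cite{AE12} showed that the form domain $V$ need not be a subspace of $H$: a linear map $j:V\to H$ is enough. Chill, Hauer and Kennedy \cite{CHK16} carried this over to functionals $\E$ on a locally convex space $V$. Their main result is that the $j$-subgradient $\partial_j\E$ of a proper, lower semicontinuous, $j$-elliptic functional is a classical subgradient. It therefore generates a smoothing semigroup and has maximal $L^2$-regularity \cite[Corollary 2.7, Theorem 3.1 and the subsequent discussion]{CHK16}. Arendt and Hauer \cite{AH20} added perturbations of sublinear growth under a compactness assumption, again for gradient systems and $p=2$.

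Less is known without a potential. Br\'ezis and Browder \cite{BB75} studied \emph{angle-bounded} operators, a nonlinear version of sectorial ones, and Baillon and Haddad \cite{BH77} proved that the \emph{linear} maximal monotone operators in this class generate analytic semigroups. For operators which are homogeneous of degree different from one, a smoothing effect follows from scaling \cite{BC81}; see \cite{Ha20} for perturbations. For recent work on the constants in the linear theory of maximal regularity, see \cite{EGH26}.

In this paper we remove both restrictions. We prove smoothing and maximal $L^p$-regularity, for all $1<p<\infty$, for a class of operators which contains the $j$-subgradients of \cite{CHK16}, the operators of real $j$-elliptic forms from \cite{AE12}, and all angle-bounded maximal monotone operators. To our knowledge, the case $p\neq2$ is new even for subgradients of convex functionals on $H$. For nonlinear angle-bounded operators in general, we know of no earlier proof of the case $p=2$ or of the smoothing effect.

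In Section \ref{sec:operator} we introduce the sector condition and associate an operator $\partial_j(\E,\fa)$ with a functional $\E$ and a nonlinear form $\fa$. Theorem \ref{thm:maximal} shows that it is maximal monotone and sectorial up to a shift. This step is an application of the classical method for monotone variational inequalities.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. The chain rule is replaced by Lemma \ref{lem:key}, which is obtained by summing the sector inequality along a solution over dyadic time scales. The summation is modelled on Young's construction of integrals \cite{Yo36}, and it plays the part of the Hilbert transform in the linear arguments of Kaplan \cite{Ka66} and Dier and Zacher \cite{DZ17}. The usual passage from $p=2$ to other exponents needs a convolution kernel and duality, and neither is available here. For $p>2$ we apply Lemma \ref{lem:key} on the excursions of the solution above a given slope, in the spirit of good-$\lambda$ inequalities \cite{BG70}. For $p<2$ we use a Calder\'on--Zygmund decomposition in which a feedback control takes the place of cancellation.

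In Section \ref{sec:examples} we treat versions without a potential of two examples from \cite{CHK16}.

\section{Sectorial forms and basic properties}\label{sec:operator}

Throughout, $H$ is a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\norm{\cdot}$. Operators are identified with their graphs and may be multivalued.

\subsection{The sector condition}

Let $X$ and $Y$ be real vector spaces in duality; we write the pairing as $\langle\cdot,\cdot\rangle$, too. For $z_i=(u_i,g_i)\in X\times Y$ put
\begin{align*}
 m(z_1,z_2)&:=\langle g_1-g_2,u_1-u_2\rangle,\\
 \gamma(z_1,z_2,z_3)&:=\langle g_1,u_2-u_3\rangle+\langle g_2,u_3-u_1\rangle+\langle g_3,u_1-u_2\rangle .
\end{align*}
Thus $\gamma/2$ is the trapezoidal approximation of the circulation of $g$ around the triangle with vertices $u_1,u_2,u_3$. It is alternating in its arguments, and
\begin{equation}\label{eq:gamma}
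 \gamma(z_1,z_2,z_3)=\langle g_1-g_2,u_2-u_3\rangle-\langle g_2-g_3,u_1-u_2\rangle .
\end{equation}

\begin{definition}
Let $\kappa\ge1$. A set $A\subseteq X\times Y$ is \emph{$\kappa$-sectorial} if
\begin{equation}\label{eq:sector}
 |\gamma(z_1,z_2,z_3)|\le\kappa\,\big(m(z_1,z_2)+m(z_2,z_3)+m(z_3,z_1)\big)
\end{equation}
for all $z_1,z_2,z_3\in A$. It is \emph{sectorial} if this holds for some $\kappa$.
\end{definition}

The choice $z_3=z_1$ shows that sectorial operators are monotone. The condition is invariant under translations of the graph. Since $m$ and $\gamma$ are linear in $(g_1,g_2,g_3)$, the sum of two $\kappa$-sectorial operators is $\kappa$-sectorial.

\begin{lemma}\label{lem:classes}
Let $A\subseteq X\times Y$ be monotone.
\begin{itemize}
\item[(a)] If $A$ is cyclically monotone, then it is $1$-sectorial.
\item[(b)] If $A$ is angle-bounded, that is, if $\langle g_1-g_3,u_3-u_2\rangle\le c\,m(z_1,z_2)$ for some $c$ and all $z_1,z_2,z_3\in A$, then it is sectorial.
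\item[(c)] If $A$ is linear, then it is sectorial if and only if there is $c>0$ with
\[
 |\langle g_1,u_2\rangle-\langle g_2,u_1\rangle|\le c\,(\langle g_1,u_1\rangle+\langle g_2,u_2\rangle)\quad\text{for all }z_1,z_2\in A .
\]
\item[(d)] If $X=Y=H$ and $m(z_1,z_2)\ge\delta\norm{g_1-g_2}\norm{u_1-u_2}$ for some $\delta\in(0,1]$ and all $z_1,z_2\in A$, then $A$ is $2/\delta$-sectorial.
\end{itemize}
\end{lemma}

The inequality in (c) says that the numerical range of the complexification lies in a sector. The maps in (d) are known as $\delta$-monotone maps \cite{Ko07}.

\begin{proof}
Write $m_{ik}=m(z_i,z_k)$. As $\gamma$ is alternating, it is enough to bound it from one side. Claims (a) and (b) follow from the identities
\begin{align*}
 \gamma(z_1,z_2,z_3)+m_{12}+m_{23}+m_{31}&=2\textstyle\sum_{i\in\mathbb Z/3\mathbb Z}\langle g_i,u_i-u_{i-1}\rangle,\\
 \gamma(z_1,z_3,z_2)&=2\langle g_1-g_3,u_3-u_2\rangle-m_{12}+m_{23}+m_{31}.
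\end{align*}
In (c) we may take $z_3=0$. Then $\gamma=\langle g_1,u_2\rangle-\langle g_2,u_1\rangle$ and $0\le m_{12}\le2(m_{23}+m_{31})$, which gives the claim. In (d) we may assume that $\norm{u_1-u_2}\ge\norm{u_2-u_3}\ge\norm{u_3-u_1}$. Then $\norm{u_1-u_2}\le2\norm{u_2-u_3}$, and \eqref{eq:gamma} gives $|\gamma|\le(m_{12}+2m_{23})/\delta$.
\end{proof}

\subsection{The associated operator}

Let $V$ be a real Hausdorff locally convex space with dual $V'$, and let $j:V\to H$ be linear and weak-to-weak continuous. Let $\E:V\to\R\cup\{+\infty\}$ have effective domain $D(\E)$, and put $\E_\omega:=\E+\frac\omega2\norm{j(\cdot)}^2$.

By a \emph{form} we mean a map $\fa:V\times V\to\R$ such that $\fa(\hat u,\cdot)\in V'$ and $t\mapsto\fa(\hat u+t\hat v,\hat w)$ is continuous for all $\hat u,\hat v,\hat w\in V$. It need not be linear in the first variable. We call $\fa$ \emph{$\kappa$-sectorial} if the graph of $\hat u\mapsto\fa(\hat u,\cdot)$ in $V\times V'$ is $\kappa$-sectorial.

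\begin{definition}
The operator $\partial_j(\E,\fa)$ consists of all $(u,f)\in H\times H$ for which there is $\hat u\in D(\E)$ with $j\hat u=u$ and
\[
 \liminf_{t\searrow0}\frac{\E(\hat u+t\hat v)-\E(\hat u)}t+\fa(\hat u,\hat v)\ge\langle f,j\hat v\rangle\quad\text{for all }\hat v\in V .
\]
The pair $(\E,\fa)$ is \emph{$j$-elliptic} with constant $\omega\ge0$ if $\E_\omega$ is convex and, for every $\hat v\in D(\E)$, the function $\hat u\mapsto\E_\omega(\hat u)+\fa(\hat u,\hat u-\hat v)$ has relatively weakly compact sublevel sets.
\end{definition}

For $\fa=0$ these are exactly the $j$-subgradient and the $j$-ellipticity of \cite{CHK16}. If $V$ is a Hilbert space and $a$ is a bounded bilinear form with $a(\hat u,\hat u)+\omega\norm{j\hat u}^2\ge\alpha\norm{\hat u}_V^2$ for some $\alpha>0$, then the choice $\fa=a+\omega\langle j\,\cdot,j\,\cdot\rangle$ and $\E=-\frac\omega2\norm{j(\cdot)}^2$ gives the operator of \cite{AE12}.

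\begin{theorem}\label{thm:maximal}
Assume that $\E$ is proper and lower semicontinuous, that $\fa$ is $\kappa$-sectorial, and that $(\E,\fa)$ is $j$-elliptic with constant $\omega$. Then $B:=\partial_j(\E,\fa)+\omega I$ is maximal monotone and $\kappa$-sectorial. For every $x\in j(D(\E))$ there is $c_x\ge0$ such that
\begin{equation}\label{eq:half}
 \norm{x-(I+rB)^{-1}x}\le c_x\sqrt r\quad\text{for all }r>0 .
\end{equation}
In particular, $\overline{D(B)}=\overline{j(D(\E))}$.
\end{theorem}

\begin{proof}
The functional $\E_\omega$ is convex and lower semicontinuous, hence weakly lower semicontinuous. Its difference quotients are monotone. Therefore $(u,g)\in B$ if and only if there is $\hat u\in D(\E)$ with $j\hat u=u$ and
\begin{equation}\label{eq:vi}
 \E_\omega(\hat v)-\E_\omega(\hat u)+\fa(\hat u,\hat v-\hat u)\ge\langle g,j(\hat v-\hat u)\rangle\quad\text{for all }\hat v\in D(\E).
\end{equation}

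\emph{1st step.} Inequality \eqref{eq:vi} says that $\langle g,j\,\cdot\rangle$ is the sum of $\fa(\hat u,\cdot)$ and a subgradient of $\E_\omega$ at $\hat u$. By Lemma \ref{lem:classes}(a), the pairs $(\hat u,\langle g,j\,\cdot\rangle)$ form a $\kappa$-sectorial subset of $V\times V'$. They have the same values of $m$ and $\gamma$ as the pairs $(u,g)$. Hence $B$ is $\kappa$-sectorial.

\emph{2nd step.} By Minty's theorem, $B$ is maximal monotone if $I+B$ is surjective. Fix $f\in H$, put $\psi:=\E_\omega+\frac12\norm{j(\cdot)-f}^2$, and for $\hat v\in D(\E)$ let
\[
 G(\hat v):=\{\hat u\in V:\psi(\hat u)+\fa(\hat u,\hat u-\hat v)\le\psi(\hat v)\}.
\]
These sets are relatively weakly compact. If $\hat u=\sum\theta_i\hat v_i$ is a convex combination of points of $D(\E)$, then
\[
 \textstyle\sum\theta_i\big(\psi(\hat u)+\fa(\hat u,\hat u-\hat v_i)-\psi(\hat v_i)\big)=\psi(\hat u)-\sum\theta_i\psi(\hat v_i)\le0,
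\]
so $\hat u\in\bigcup_iG(\hat v_i)$. Ky Fan's lemma \cite[Lemma 1]{Fa61} states that closed sets with this covering property, one of which is compact, have a common point. Let $\hat u$ be a common point of the weak closures of the sets $G(\hat v)$. Since $\fa$ is monotone, $G(\hat v)$ is contained in the weakly closed set $\{\psi+\fa(\hat v,\cdot-\hat v)\le\psi(\hat v)\}$. Thus $\hat u\in D(\E)$ and
\[
 \psi(\hat u)+\fa(\hat v,\hat u-\hat v)\le\psi(\hat v)\quad\text{for all }\hat v\in D(\E).
\]
Replace $\hat v$ by $\hat u+t(\hat v-\hat u)$, use the convexity of $\E_\omega$, divide by $t$ and let $t\searrow0$. This gives \eqref{eq:vi} with $g=f-j\hat u$, that is, $f\in(I+B)j\hat u$.

\emph{3rd step.} Let $x=j\hat v$ with $\hat v\in D(\E)$. Put $u_r:=(I+rB)^{-1}x$, and let $\hat u_r$ satisfy \eqref{eq:vi} for the pair $(u_r,(x-u_r)/r)\in B$. Then
\[
 \tfrac1r\norm{x-u_r}^2+\E_\omega(\hat u_r)+\fa(\hat u_r,\hat u_r-\hat v)\le\E_\omega(\hat v).
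\]
So all $\hat u_r$ lie in one weakly compact set. On this set the weakly lower semicontinuous function $\E_\omega+\fa(\hat v,\cdot-\hat v)$ is bounded from below. Since $\fa(\hat u_r,\hat u_r-\hat v)\ge\fa(\hat v,\hat u_r-\hat v)$, we obtain \eqref{eq:half}. The last claim follows because $D(B)\subseteq j(D(\E))$.
\end{proof}

\begin{remark}\label{rem:convex}
If $\E$ itself is convex, then the first step applies to $\partial_j(\E,\fa)$. By the second step and Minty's theorem, this operator is then maximal monotone and $\kappa$-sectorial without any shift.
\end{remark}

\subsection{Resolvents and weak solutions}

Let $B$ be maximal monotone on $H$. We collect the facts from \cite[Chapters II and III]{Br73} which we need. Put
\[
 J_r:=(I+rB)^{-1},\qquad B_r:=(I-J_r)/r,\qquad |Bx|:=\inf\{\norm g:g\in Bx\},
\]
with $|Bx|=\infty$ for $x\notin D(B)$; otherwise the infimum is attained. Then $B_rx\in BJ_rx$, the map $B_r$ is Lipschitz with constant $1/r$, and $\norm{B_rx}$ increases to $|Bx|$ as $r\searrow0$. In particular, $x\mapsto|Bx|$ is lower semicontinuous. If $x\in\overline{D(B)}$, then $J_rx\to x$ as $r\searrow0$. The resolvent identity $J_rx=J_{r'}(\frac{r'}rx+(1-\frac{r'}r)J_rx)$ gives
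\begin{equation}\label{eq:res}
 \norm{J_rx-J_{r'}x}\le(r-r')\norm{B_rx}\quad\text{for }0<r'<r.
\end{equation}
For $1<p<\infty$ and $T>0$ we set
\[
 [x]_{p,T}:=\Big(\int_0^T\norm{B_rx}^p\dd r\Big)^{1/p},\qquad D_p(B):=\{x\in H:[x]_{p,T}<\infty\}.
\]
The set $D_p(B)$ does not depend on $T$. It is one of the interpolation classes of D.~Br\'ezis \cite{DB73}; for linear $B$ it is $(H,D(B))_{1-1/p,p}$.

A \emph{strong solution} of $\dot u+Bu\ni f$ on $[a,b]$ is a continuous function which is locally absolutely continuous in $(a,b)$ and satisfies the inclusion almost everywhere. A \emph{weak solution} is a uniform limit of strong solutions whose right-hand sides converge to $f$ in $L^1(a,b;H)$. The symbol $\dot u$ always denotes the right derivative.

\begin{itemize}
\item[(W1)] For every $f\in L^1(a,b;H)$ and every initial value in $\overline{D(B)}$ there is a unique weak solution. Weak solutions can be restricted and concatenated. If $w$ is the difference of two weak solutions with right-hand sides $f_1,f_2$, then for $t'\le t$
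\begin{align}
 \tfrac12\norm{w(t)}^2&\le\tfrac12\norm{w(t')}^2+\int_{t'}^t\langle f_1-f_2,w\rangle,\label{eq:quad}\\
 \norm{w(t)}&\le\norm{w(t')}+\int_{t'}^t\norm{f_1-f_2}.\label{eq:contr}
\end{align}
\item[(W2)] If $u(a)\in D(B)$ and $f$ is a step function, then $u$ is Lipschitz continuous and takes its values in $D(B)$. If $u(a)\in D(B)$ and $f=0$, then $\norm{\dot u(t)}=|Bu(t)|$, and this function is nonincreasing.
\item[(W3)] At a Lebesgue point $t$ of $f$, a weak solution is right differentiable if and only if $u(t)\in D(B)$. In this case $\dot u(t)$ is the element of least norm in $f(t)-Bu(t)$, and so
\begin{equation}\label{eq:slope}
 \big|\,\norm{\dot u(t)}-|Bu(t)|\,\big|\le\norm{f(t)}.
\end{equation}
\end{itemize}
See \cite[Lemme 3.1, Th\'eor\`emes 3.1, 3.4, 3.5, Proposition 3.3]{Br73}.

If $A=B-\omega I$, then a weak solution of \eqref{eq:cp} is a weak solution of $\dot u+Bu\ni f+\omega u$ with $u(0)=u_0$. It exists and is unique by \eqref{eq:contr} and Picard iteration.

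\section{Semigroups and maximal regularity}\label{sec:main}

We can now state the main result. We write $\norm{\cdot}_p$ for the norm in $L^p(0,T;H)$ and $|E|$ for the Lebesgue measure of $E\subseteq\R$.

\begin{theorem}\label{thm:main}
Let $A=\partial_j(\E,\fa)$ be as in Theorem \ref{thm:maximal}, so that $\overline{D(A)}=\overline{j(D(\E))}$. More generally, let $A$ be any operator on $H$ such that $B:=A+\omega I$ is maximal monotone and $\kappa$-sectorial for some $\omega\ge0$. Let $u$ be the weak solution of \eqref{eq:cp} with $u_0\in\overline{D(A)}$ and $f\in L^1(0,T;H)$. Put $F:=f+\omega u$, and let $(y,g_0)\in B$ and $1<p<\infty$.
\begin{itemize}
\item[(a)] For almost every $t$, the function $u$ is right differentiable at $t$, $u(t)\in D(A)$, and $\dot u(t)+Au(t)\ni f(t)$. For every $\lambda>0$,
\[
 \lambda\,|\{t\in(0,T):\norm{\dot u(t)}>\lambda\}|\le C\big(\norm{u_0-y}+\norm{F-g_0}_1\big).
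\]
\item[(b)] If $f\in L^p(0,T;H)$, then $u\in W^{1,p}(\tau,T;H)$ for every $\tau\in(0,T)$, and
\[
 \norm{\dot u}_{L^p(\tau,T;H)}\le C\big(\tau^{1/p-1}\norm{u_0-y}+\norm{F-g_0}_p\big).
\]
\item[(c)] If $f\in L^p(0,T;H)$, then $u\in W^{1,p}(0,T;H)$ if and only if $u_0\in D_p(B)$. In this case
\[
 \norm{\dot u}_p\le C\big([u_0]_{p,T}+\norm F_p\big),\qquad [u_0]_{p,T}\le C\big(\norm{\dot u}_p+\norm F_p\big).
\]
The class $D_p(B)$ contains $D(A)$. If $A=\partial_j(\E,\fa)$ and $p<2$, it contains $j(D(\E))$.
\item[(d)] For $f=0$, the formula $S(t)u_0:=u(t)$ defines a strongly continuous semigroup on $\overline{D(A)}$, and $S(t)$ is Lipschitz with constant $e^{\omega t}$. Every orbit belongs to $W^{1,\infty}_{loc}((0,\infty);H)$ and lies in $D(A)$ for all $t>0$. If $\omega=0$, then
\[
 \norm{\dot u(t)}\le C\norm{B_tu_0}\le C\Big(\frac{\norm{u_0-y}}t+\norm{g_0}\Big)\quad\text{for all }t>0.
\]
\end{itemize}
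The constant $C$ depends only on $\kappa$ in \textup{(a)} and \textup{(d)}, and only on $\kappa$ and $p$ in \textup{(b)} and \textup{(c)}.
\end{theorem}

For $\fa=0$, assertion (d) contains \cite[Theorem 3.1]{CHK16}. In that case $B$ is the subgradient of a convex functional with effective domain $j(D(\E))$ \cite[Corollary 2.7, Theorem 2.9]{CHK16}, and this domain equals $D_2(B)$ by \cite{DB73}. So (c) with $p=2$ is the maximal regularity recorded in \cite{CHK16}. For $\fa\ne0$, the class $D_2(B)$ may differ from the form domain even in the linear case \cite{Mc72}.

In Sections \ref{sec:key}--\ref{sec:zero}, $B$ is a maximal monotone, $\kappa$-sectorial operator, and all solutions are solutions of $\dot u+Bu\ni f$ for the indicated right-hand side.

\subsection{A substitute for the chain rule}\label{sec:key}

The following lemma compares $\dot u$ with a single difference quotient of $u$. It is the only place where the sector condition is used, and the factor $1$ in front of the difference quotient will be essential for large $p$.

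\begin{lemma}\label{lem:key}
Let $u\in W^{1,2}(a,b;H)$ be a strong solution with $f\in L^2(a,b;H)$, and let $g_a\in Bu(a)$ and $g_b\in Bu(b)$. Extend $u$ to $\R$ by the constants $u(a)$ and $u(b)$, and put
\[
 P_r(t):=\frac{u(t+r)-u(t-r)}{2r}.
\]
Then for every $h>0$
\[
 \norm{\dot u}_{L^2(a,b;H)}\le\norm{P_h}_{L^2(\R;H)}+10\kappa\Big(\norm f_{L^2(a,b;H)}+\sqrt h\,(\norm{g_a}+\norm{g_b})\Big).
\]
\end{lemma}

\begin{proof}
Extend $f$ by $g_a$ to the left of $a$ and by $g_b$ to the right of $b$, and put $g:=f-\dot u$. Then $z(t):=(u(t),g(t))\in B$ for almost every $t\in\R$. Let
\[
 Q_r(t):=\frac{2u(t)-u(t+r)-u(t-r)}r .
\]
The functions $P_r$ and $Q_r$ are continuous and supported in $[a-r,b+r]$. In this proof we write $(v,w):=\int_\R\langle v,w\rangle$, and $\norm{\cdot}_2$ is the norm in $L^2(\R;H)$. Every difference $u(\cdot+r)-u(\cdot+r')$ has compact support, so we may translate the variable of integration in each term of $m$ and $\gamma$ separately. This gives
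\begin{align*}
 \int_\R m(z(t),z(t+r))\dd t&=r\,(g,Q_r),\\
 \int_\R\gamma(z(t-r),z(t),z(t+r))\dd t&=4r\,(g,P_r-P_{2r}).
\end{align*}
By monotonicity $(g,Q_r)\ge0$, and by \eqref{eq:sector}
\[
 |(g,P_r-P_{2r})|\le\frac\kappa2\,(g,Q_r+Q_{2r}).
\]
Put $r_n:=2^{-n}h$ and sum over $r=r_1,\dots,r_N$. We obtain
\begin{equation}\label{eq:dyadic}
 |(g,P_{r_N}-P_h)|\le\kappa\sum_{n=0}^N(g,Q_{r_n}).
\end{equation}

Next,
\[
 r\,(\dot u,Q_r)=\frac12\int_\R\frac{\mathrm d}{\mathrm dt}\norm{u(t+r)-u(t)}^2\dd t=0,
\]
so $g$ may be replaced by $f$ on the right-hand side of \eqref{eq:dyadic}. The function $Q_r$ arises from $\dot u$ by a Fourier multiplier of modulus
\[
 \frac{2-2\cos r\xi}{|r\xi|}\le\min\Big\{|r\xi|,\frac4{|r\xi|}\Big\}.
\]
The sum of these bounds over $r=r_0,r_1,\dots$ is at most $8$. By Plancherel's theorem, $\norm{\sum_{n=0}^NQ_{r_n}}_2\le8\norm{\dot u}_2$.

Let $M:=\norm f_{L^2(a-h,b+h;H)}$. Since $P_r\to\dot u$ in $L^2$ as $r\searrow0$, with supports in $[a-h,b+h]$, inequality \eqref{eq:dyadic} yields $|(g,\dot u-P_h)|\le8\kappa M\norm{\dot u}_2$. Using $\dot u=f-g$ and $\norm{P_h}_2\le\norm{\dot u}_2$, we find
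\[
 \norm{\dot u}_2^2=(\dot u,P_h)+(f,\dot u-P_h)-(g,\dot u-P_h)
 \le\big(\norm{P_h}_2+(2+8\kappa)M\big)\norm{\dot u}_2 .
\]
The claim follows because $\kappa\ge1$.
\end{proof}

\subsection{Steering one solution onto another}

The next lemma holds for every maximal monotone operator. It allows us to change the initial value or the right-hand side on an interval without changing the solution afterwards.

\begin{lemma}\label{lem:steer}
Let $u$ be a weak solution on $[a,b]$ with right-hand side $f$. Let $y\in\overline{D(B)}$, $f_0\in L^1(a,b;H)$ and $\mu\ge0$, and assume that
\[
 \int_t^b\norm{f-f_0}\le\mu\,(b-t)\quad\text{for all }t\in[a,b].
\]
Then there is $k\in L^\infty(a,b;H)$ with
\[
 \norm k_{L^\infty(a,b;H)}\le\frac{2\norm{u(a)-y}}{b-a}+4\mu
\]
such that the weak solution $v$ with $v(a)=y$ and right-hand side $f_0+k$ satisfies $v(b)=u(b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:contr} and Picard iteration, the problem
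\[
 \dot v+Bv\ni f_0+k,\qquad k(t):=\frac2{b-t}\,(u(t)-v(t)),\qquad v(a)=y,
\]
has a unique weak solution on each interval $[a,b']$ with $b'<b$. Put $e:=\norm{u-v}$ and $\phi:=\norm{f-f_0}$. By \eqref{eq:quad},
\[
 (e^2)'\le2\phi e-\frac4{b-t}\,e^2
\]
in the sense of distributions on $(a,b)$. The continuous function $E:=e/(b-t)^2$ therefore satisfies $(E^2)'\le2\phi\,(b-t)^{-2}E$. By the quadratic Gronwall lemma \cite[Lemme A.5]{Br73},
\[
 E(t)\le E(a)+\int_a^t\frac{\phi(r)}{(b-r)^2}\dd r .
\]
With $\Phi(r):=\int_r^b\phi\le\mu(b-r)$, an integration by parts bounds the last integral by
\[
 \frac{\Phi(a)}{(b-a)^2}+2\int_a^t\frac{\Phi(r)}{(b-r)^3}\dd r\le\frac{2\mu}{b-t}.
\]
Hence $e(t)\le e(a)(b-t)^2/(b-a)^2+2\mu(b-t)$, which gives the bound for $k$. In particular $f_0+k\in L^1(a,b;H)$, so $v$ extends to a weak solution on $[a,b]$. As $e(t)\to0$ for $t\nearrow b$, we have $v(b)=u(b)$.
\end{proof}

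\subsection{Solutions starting at an equilibrium}\label{sec:zero}

\begin{proposition}\label{prop:zero}
Assume that $0\in B0$, and let $u$ be the weak solution on $[0,T]$ with $u(0)=0$ and $f\in L^1(0,T;H)$. Put $s(t):=|Bu(t)|$.
\begin{itemize}
\item[(a)] If $f\in L^p(0,T;H)$ and $1<p<\infty$, then $u\in W^{1,p}(0,T;H)$ and $\norm{\dot u}_p\le C(\kappa,p)\norm f_p$.
\item[(b)] For every $\lambda>0$ one has $\lambda\,|\{s>\lambda\}|\le C(\kappa)\norm f_1$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{1st step: reduction.} For each exponent it suffices to consider step functions. Indeed, let $f_n\to f$ in $L^p(0,T;H)$, where $1\le p<\infty$. Then the solutions $u_n$ converge uniformly to $u$ by \eqref{eq:contr}. Estimate (a) passes to the limit by the reflexivity of $L^p(0,T;H)$. Estimate (b) does so by Fatou's lemma, since $s(t)\le\liminf_n|Bu_n(t)|$.

So let $f$ be a step function. We extend it by zero and consider $u$ on $[0,\infty)$; in the rest of the proof, $\norm{\cdot}_p$ refers to this half-line. By (W2), $u$ is Lipschitz continuous, and $s=\norm{\dot u}$ is nonincreasing on $[T,\infty)$. The function $s$ is lower semicontinuous and, by \eqref{eq:slope}, essentially bounded. Comparison with the zero solution gives $\norm{u(t)}\le\norm f_1$ for all $t$.

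\emph{2nd step: $p=2$.} Let $h>0$ and $b:=T+400\kappa^2h$, and put $N:=\norm{\dot u}_{L^2(0,b;H)}$. The monotonicity of $s$ gives $N^2\ge400\kappa^2h\,s(b)^2$, that is, $10\kappa\sqrt h\,s(b)\le N/2$. We apply Lemma \ref{lem:key} on $[0,b]$ with $g_a=0$ and $\norm{g_b}=s(b)$. Since $\norm{P_h(t)}\le\norm f_1/h$, it yields
\[
 N\le\frac{\sqrt{b+2h}}h\,\norm f_1+10\kappa\norm f_2+\frac N2 .
\]
Letting $h\to\infty$, we obtain
\begin{equation}\label{eq:L2}
 \norm{\dot u}_2\le20\kappa\norm f_2 .
\end{equation}
By the first step, \eqref{eq:L2} holds for every square integrable right-hand side with compact support.

\emph{3rd step: $p>2$.} By \eqref{eq:slope} and \eqref{eq:L2}, we have $s\in L^2\cap L^\infty\subseteq L^p$. Moreover, $s(0)=0$, and $s(t)\to0$ as $t\to\infty$ because $s$ is eventually nonincreasing. Thus for $\lambda>0$ the set $O_\lambda:=\{s>\lambda\}$ is a bounded open subset of $(0,\infty)$. Let $(a,b)$ be one of its components. Then $s(a)\le\lambda$ and $s(b)\le\lambda$. Put $\ell:=b-a$ and $M:=\norm f_{L^2(a,b;H)}$.

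The solution which starts from $u(a)$ at time $a$ and has right-hand side zero is Lipschitz with constant $\lambda$. By \eqref{eq:contr}, its distance from $u$ on $[a,b]$ is at most $\sqrt\ell\,M$. Therefore
\[
 \norm{u(t)-u(t')}\le\lambda|t-t'|+2\sqrt\ell\,M\quad\text{for }t,t'\in[a,b].
\]
The extension of $u|_{[a,b]}$ by constants satisfies the same inequality on $\R$. Let $0<\varepsilon\le1$ and $h:=\varepsilon^2\ell$. The difference quotient $P_h$ of this extension is bounded by $\lambda+\sqrt\ell\,M/h$ and supported in an interval of length $(1+2\varepsilon^2)\ell$. Hence
\[
 \norm{P_h}_{L^2(\R;H)}\le(1+\varepsilon)\lambda\sqrt\ell+2\varepsilon^{-2}M .
\]
Lemma \ref{lem:key} with $\norm{g_a},\norm{g_b}\le\lambda$, together with \eqref{eq:slope}, gives
\[
 \norm s_{L^2(a,b)}\le(1+21\kappa\varepsilon)\,\lambda\sqrt\ell+13\kappa\varepsilon^{-2}M .
\]
Choose $\varepsilon:=1/(42\kappa p)$ and put $K:=13\kappa\varepsilon^{-2}$. Taking the $\ell^2$-norm over all components, we get
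\[
 \norm s_{L^2(O_\lambda)}\le\Big(1+\frac1{2p}\Big)\lambda\,|O_\lambda|^{1/2}+K\norm f_{L^2(O_\lambda;H)} .
\]
Now take the $L^2$-norm in $\lambda$ with respect to the measure $(p-2)\lambda^{p-3}\dd\lambda$ on $(0,\infty)$. By Minkowski's inequality and Fubini's theorem,
\[
 \norm s_p^{p/2}\le\Big(1+\frac1{2p}\Big)\Big(1-\frac2p\Big)^{1/2}\norm s_p^{p/2}+K\Big(\int_0^\infty s^{p-2}\norm f^2\Big)^{1/2}.
\]
The coefficient of $\norm s_p^{p/2}$ on the right is at most $(1+\frac1{2p})(1-\frac1p)\le1-\frac1{2p}$. By H\"older's inequality, the last term is at most $K\norm s_p^{p/2-1}\norm f_p$. As $\norm s_p<\infty$, we conclude that $\norm s_p\le2pK\norm f_p$. Then \eqref{eq:slope} gives (a) for $p>2$.

\emph{4th step: $1\le p<2$.} Fix $\lambda>0$. As in F.~Riesz's rising sun lemma, let
\[
 \Psi(t):=\int_0^t\norm f-\lambda t,\qquad O:=\Big\{t>0:\Psi(t)>\min_{[0,t]}\Psi\Big\}.
\]
The function $\Psi$ is piecewise affine with finitely many pieces and tends to $-\infty$. So $O$ is a finite union of disjoint bounded open intervals $(a,b)$, and $\Psi(a)=\Psi(b)\le\Psi$ on each of them. This means that
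\begin{equation}\label{eq:sun}
 \int_a^b\norm f=\lambda(b-a),\qquad\int_t^b\norm f\le\lambda(b-t)\quad\text{for }t\in[a,b].
\end{equation}
Almost everywhere outside $O$ we have $\Psi'\le0$, that is, $\norm f\le\lambda$. The equality in \eqref{eq:sun} gives
\[
 \lambda|O|=\int_O\norm f\le\frac\lambda2|O|+\int_{\{\norm f>\lambda/2\}}\norm f,\quad\text{so}\quad|O|\le\frac2\lambda\int_{\{\norm f>\lambda/2\}}\norm f .
\]

On each component $(a,b)$ of $O$ we apply Lemma \ref{lem:steer} with $y=u(a)$, $f_0=0$ and $\mu=\lambda$, and we replace $u$ by the solution which it provides. The result is a weak solution $v$ on $[0,\infty)$ with $v=u$ outside $O$. Its right-hand side equals $f$ outside $O$ and is bounded by $4\lambda$ on $O$. Since $\dot v=\dot u$ almost everywhere outside $O$, Chebyshev's inequality and \eqref{eq:L2} for $v$ yield
\begin{align*}
 |\{\norm{\dot u}>\lambda\}|&\le|O|+\frac{400\kappa^2}{\lambda^2}\Big(16\lambda^2|O|+\int_{\{\norm f\le\lambda\}}\norm f^2\Big)\\
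 &\le C(\kappa)\Big(\frac1\lambda\int_{\{\norm f>\lambda/2\}}\norm f+\frac1{\lambda^2}\int_{\{\norm f\le\lambda\}}\norm f^2\Big).
\end{align*}
The last line is at most $2C(\kappa)\norm f_1/\lambda$. Together with \eqref{eq:slope} and Chebyshev's inequality for $f$, this proves (b). For $1<p<2$ we multiply by $p\lambda^{p-1}$ and integrate over $\lambda>0$, which gives
\[
 \norm{\dot u}_p^p\le p\,C(\kappa)\Big(\frac{2^{p-1}}{p-1}+\frac1{2-p}\Big)\norm f_p^p .
\]
This completes the proof of (a).
\end{proof}

\subsection{General initial values}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $u$ is a weak solution of $\dot u+Bu\ni F$. As $u$ is continuous, $F$ belongs to $L^p(0,T;H)$ whenever $f$ does.

(a) and (b). After translating the graph of $B$, and replacing $u$ by $u-y$ and $F$ by $F-g_0$, we may assume that $(y,g_0)=(0,0)$. Fix $\tau\in(0,T)$ and apply Lemma \ref{lem:steer} on $[0,\tau]$ with $f_0=F$ and $\mu=0$. We obtain a weak solution $v$ on $[0,T]$ with $v(0)=0$ and $v=u$ on $[\tau,T]$. Its right-hand side is $F+k$, where $k$ is supported in $[0,\tau]$ and
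\[
 \norm k_p\le2\tau^{1/p-1}\norm{u_0}\quad\text{for }1\le p<\infty .
\]
Proposition \ref{prop:zero}(a), applied to $v$, gives (b). Proposition \ref{prop:zero}(b) gives, after letting $\tau\searrow0$,
\[
 \lambda\,|\{t\in(0,T):|Bu(t)|>\lambda\}|\le C(\kappa)\big(\norm F_1+2\norm{u_0}\big).
\]
In particular $u(t)\in D(B)$ almost everywhere, and (a) follows from (W3).

(c) Let $u_0\in D_p(B)$. We continue $u$ into the past by setting $u(t):=J_{-t}u_0$ for $-T\le t<0$. The extension is continuous. By \eqref{eq:res}, it is locally Lipschitz on $[-T,0)$ with $\norm{\dot u(t)}\le\norm{B_{-t}u_0}$ almost everywhere. Hence it is a strong solution on $[-T,0]$ with right-hand side $F(t):=\dot u(t)+B_{-t}u_0$, and $\norm F_{L^p(-T,0;H)}\le2[u_0]_{p,T}$. We apply Proposition \ref{prop:zero}(a) on $[-T,T]$, after translating the point $(J_Tu_0,B_Tu_0)\in B$ to the origin. It follows that $u\in W^{1,p}(-T,T;H)$ and
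\[
 \norm{\dot u}_p\le C\norm{F-B_Tu_0}_{L^p(-T,T;H)}\le C\big(\norm F_p+4[u_0]_{p,T}\big).
\]
Here we have used that $T^{1/p}\norm{B_Tu_0}\le[u_0]_{p,T}$.

Conversely, let $u\in W^{1,p}(0,T;H)$. For $0<t<r\le T$,
\[
 \norm{B_ru_0}\le\norm{B_ru(t)}+\frac{\norm{u(t)-u_0}}r\le|Bu(t)|+\frac1r\int_0^r\norm{\dot u}.
\]
Averaging over $t\in(0,r)$ and using \eqref{eq:slope}, we find $\norm{B_ru_0}\le\frac1r\int_0^r(\norm F+2\norm{\dot u})$. By Hardy's inequality, $[u_0]_{p,T}\le\frac p{p-1}(\norm F_p+2\norm{\dot u}_p)$. The last two assertions of (c) follow from $\norm{B_rx}\le|Bx|$ and from \eqref{eq:half}.

(d) The semigroup property follows from uniqueness, and the Lipschitz bound from \eqref{eq:contr} and Gronwall's lemma. By (b), $u\in W^{1,2}_{loc}((0,\infty);H)$. If $u$ is differentiable at $\tau>0$, then the Lipschitz bound gives $\norm{\dot u(t)}\le e^{\omega(t-\tau)}\norm{\dot u(\tau)}$ for almost every $t>\tau$. Thus $u\in W^{1,\infty}_{loc}((0,\infty);H)$. By \eqref{eq:slope} and lower semicontinuity, $|Bu(t)|<\infty$ for all $t>0$.

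Finally, let $\omega=0$. By (W2), $\norm{\dot u}$ is nonincreasing on $(0,\infty)$. We use (b) with $p=2$, $T=t$, $\tau=t/2$ and the pair $(J_tu_0,B_tu_0)\in B$. As $\norm{u_0-J_tu_0}=t\norm{B_tu_0}$, we get
\[
 \sqrt{t/2}\,\norm{\dot u(t)}\le\norm{\dot u}_{L^2(t/2,t;H)}\le C\sqrt t\,\norm{B_tu_0}.
\]
The second inequality in (d) holds because $B_t$ is Lipschitz with constant $1/t$ and $\norm{B_ty}\le\norm{g_0}$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} fails for general maximal monotone operators: if $A$ is unbounded and skew-adjoint, then an orbit starting outside $D(A)$ never enters $D(A)$.

The range $1<p<\infty$ is optimal, as is well known from the linear theory. Let $H=\ell^2$, $Ae_n=2^ne_n$ for $n\ge1$, $T=1$, $u_0=0$, and put $c:=e^{-1}-e^{-2}$. If $f=e_n$ on $(1-2^{1-n},1-2^{-n})$, then $f$ is bounded, but $u(1)=c\sum2^{-n}e_n\notin D(A)$. So $u$ is not Lipschitz continuous. An estimate $\norm{\dot u}_1\le C\norm f_1$ would imply $\int_0^1\norm{Ae^{-tA}x}\dd t\le C\norm x$, by letting $f$ approach a point mass. This is impossible, since the integral is at least $c\sum|x_n|$.
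\end{remark}

\section{Examples}\label{sec:examples}

With $\fa=0$, Theorem \ref{thm:main} gives maximal $L^p$-regularity for the $j$-subgradients of \cite[Section 4]{CHK16}. It also applies to every subgradient flow on $H$, such as the total variation flow. We now turn to equations without a potential.

Let $1<q<\infty$, and let $\ba(x,\xi)\in\R^d$ be measurable in $x\in\R^d$ and continuous in $\xi\in\R^d$. We assume that there are $\alpha,\beta>0$ and $\delta\in(0,1]$ such that, for almost every $x$ and all $\xi,\eta$,
\begin{gather}
 \ba(x,\xi)\cdot\xi\ge\alpha|\xi|^q,\qquad|\ba(x,\xi)|\le\beta|\xi|^{q-1},\label{eq:growth}\\
 (\ba(x,\xi)-\ba(x,\eta))\cdot(\xi-\eta)\ge\delta\,|\ba(x,\xi)-\ba(x,\eta)|\,|\xi-\eta|.\label{eq:delta}
\end{gather}
Condition \eqref{eq:delta} follows from the usual structure conditions
\begin{align*}
 (\ba(x,\xi)-\ba(x,\eta))\cdot(\xi-\eta)&\ge c_1(|\xi|+|\eta|)^{q-2}|\xi-\eta|^2,\\
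 |\ba(x,\xi)-\ba(x,\eta)|&\le c_2(|\xi|+|\eta|)^{q-2}|\xi-\eta|,
\end{align*}
with $c_1,c_2>0$. An example is $\ba(x,\xi)=|\xi|^{q-2}(\xi+R(x)\xi)$, where $R$ is a measurable, skew-symmetric matrix function with sufficiently small supremum norm. This field is not a gradient in $\xi$ wherever $R(x)\ne0$.

\subsection{Dirichlet-to-Neumann operators}

Let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain with outer normal $\nu$. We consider the problem
\begin{equation}\label{eq:dtn}
 \begin{cases}
 \operatorname{div}\ba(x,\nabla\hat u)=0&\text{in }(0,T)\times\Omega,\\
 \partial_t\hat u+\ba(x,\nabla\hat u)\cdot\nu=f&\text{on }(0,T)\times\partial\Omega,\\
 \hat u(0,\cdot)=u_0&\text{on }\partial\Omega.
 \end{cases}
\end{equation}
Let $H:=L^2(\partial\Omega)$ and $V:=\{\hat u\in W^{1,q}(\Omega):\tr\hat u\in H\}$. By Friedrichs' inequality, $V$ is a reflexive Banach space for the norm $\norm{\nabla\hat u}_{L^q}+\norm{\tr\hat u}$. Put $j:=\tr$, $\E:=0$ and
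\begin{equation}\label{eq:form}
 \fa(\hat u,\hat v):=\int_\Omega\ba(x,\nabla\hat u)\cdot\nabla\hat v\dd x .
\end{equation}
We call $u\in C([0,T];H)\cap W^{1,1}_{loc}((0,T];H)$ a \emph{solution} of \eqref{eq:dtn} if $u(0)=u_0$ and if, for almost every $t$, there is $\hat u(t)\in V$ with $j\hat u(t)=u(t)$ and
\[
 \langle\dot u(t),j\hat v\rangle+\fa(\hat u(t),\hat v)=\langle f(t),j\hat v\rangle\quad\text{for all }\hat v\in V .
\]

\begin{theorem}\label{thm:dtn}
Let $1<p<\infty$. For all $u_0\in H$ and $f\in L^p(0,T;H)$, problem \eqref{eq:dtn} has a unique solution $u$, and $u\in W^{1,p}_{loc}((0,T];H)$. Moreover,
\[
 \norm{\dot u}_p\le C(\delta,p)\norm f_p\quad\text{if }u_0=0,\qquad
 \norm{\dot u(t)}\le\frac{C(\delta)}t\norm{u_0}\quad\text{if }f=0 .
\]
If $p<2$ and $u_0\in j(V)$, then $u\in W^{1,p}(0,T;H)$.
\end{theorem}

\begin{proof}
By \eqref{eq:growth} and dominated convergence, $\fa$ is a form. By \eqref{eq:delta} and Lemma \ref{lem:classes}(d), the map $\ba(x,\cdot)$ is $2/\delta$-sectorial for almost every $x$. Integrating \eqref{eq:sector} over $\Omega$ shows that $\fa$ is $2/\delta$-sectorial. Furthermore,
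\[
 \tfrac12\norm{j\hat u}^2+\fa(\hat u,\hat u-\hat v)\ge\tfrac12\norm{j\hat u}^2+\alpha\norm{\nabla\hat u}_{L^q}^q-\beta\norm{\nabla\hat u}_{L^q}^{q-1}\norm{\nabla\hat v}_{L^q}.
\]
For fixed $\hat v$, the sublevel sets of the left-hand side are therefore bounded, and hence relatively weakly compact. So $(0,\fa)$ is $j$-elliptic. By Theorem \ref{thm:maximal} and Remark \ref{rem:convex}, $A:=\partial_j(0,\fa)$ is maximal monotone and $2/\delta$-sectorial, and $\overline{D(A)}=\overline{j(V)}=H$. Solutions of \eqref{eq:dtn} are strong solutions of \eqref{eq:cp}, and $(0,0)\in A$. The claims now follow from Theorem \ref{thm:main} with $\omega=0$ and, for the last one, from \eqref{eq:half} and $\norm{A_rx}\le2\norm{(A+I)_rx}+2\norm x$ for $r\le1$. (The latter inequality holds since $\norm{A_rx}\le\norm{x-y}/r+\norm{g_0}$ for all $(y,g_0)\in A$; take $y=(I+r(A+I))^{-1}x$ and note that $\norm y\le\norm x$.)
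\end{proof}

\subsection{Coupled parabolic-elliptic systems}

Let $\Omega\subseteq\hat\Omega\subseteq\R^d$ be bounded open sets, with no assumption on their boundaries, and consider
\begin{equation}\label{eq:coupled}
 \begin{cases}
 1_\Omega\,\partial_t\hat u-\operatorname{div}\ba(x,\nabla\hat u)=1_\Omega f&\text{in }(0,T)\times\hat\Omega,\\
 \hat u=0&\text{on }(0,T)\times\partial\hat\Omega,\\
 \hat u(0,\cdot)=u_0&\text{in }\Omega.
 \end{cases}
\end{equation}
For $\Omega=\hat\Omega$ this is the usual parabolic Dirichlet problem. Put $H:=L^2(\Omega)$, $V:=\{\hat u\in W^{1,q}_0(\hat\Omega):\hat u|_\Omega\in H\}$ and $j\hat u:=\hat u|_\Omega$. Define $\fa$ by \eqref{eq:form} with $\hat\Omega$ in place of $\Omega$, and define solutions as before.

\begin{theorem}
All assertions of Theorem \ref{thm:dtn} hold for problem \eqref{eq:coupled}.
\end{theorem}

\begin{proof}
By Poincar\'e's inequality, $V$ is a reflexive Banach space for the norm $\norm{\nabla\hat u}_{L^q(\hat\Omega)}+\norm{j\hat u}$. The range of $j$ contains $C_c^\infty(\Omega)$ and is thus dense in $H$. The proof of Theorem \ref{thm:dtn} now applies without change.
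\end{proof}

\end{document}
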